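\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\tq}{\tilde q}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\LARGE Conformal boundary states\\[4pt] in the $c_{p,1}$ logarithmic CFTs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known boundary states of the logarithmic triplet models are obtained by gluing an extended chiral algebra. In this paper we require only conformal invariance, and treat every $c_{p,1}$ with $p\ge2$. We find all Virasoro Ishibashi states of the local bulk theory. There are $r^2$ ordinary ones for each degenerate weight $h_{r,s}$, and exactly one logarithmic one for each block containing Jordan cells. From them we build boundary states parametrised by a chain of $p$ three-spheres, and compute their open string spectra. We then prove a converse. Suppose that a conformal state obeys Cardy's condition, with real discrete spectrum, against this family and the identity boundary. Then it is a finite sum of members of the family and of the $2p$ known states, up to a state that decouples from all cylinder amplitudes.
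\end{abstract}

\noindent Keywords: logarithmic conformal field theory, triplet algebra, Ishibashi states, Cardy's condition

\section{Introduction}

Two-dimensional conformal field theory (CFT) \cite{BPZ} describes both critical statistical systems and the world sheets of strings. In either setting one wants to know all the conformal boundary conditions of a given bulk theory, since they are its types of critical surface behaviour, or its D-branes.

In a logarithmic CFT (LCFT) the operator $L_0$ has Jordan cells \cite{RS,Gur}. The best understood examples are the triplet models at central charge $c_{p,1}$ \cite{Kau}. Their local bulk theory was constructed by Gaberdiel and Kausch for $c_{2,1}=-2$ \cite{GK}, and the bulk space for all $p$ by Gaberdiel and Runkel \cite{GR2}.

A boundary state is a combination of Ishibashi states \cite{Ish}, and its coefficients are constrained by Cardy's condition \cite{Car}. This is a finite problem if the boundary preserves a chiral algebra with finitely many irreducible modules. If only the Virasoro algebra is preserved, there are usually infinitely many unknowns. A solved case is the $SU(2)$ model at level one, which has a family of boundary states labelled by the group \cite{CKLM}. Assuming that this family is consistent, Gaberdiel, Recknagel and Watts showed from the cluster condition that its complexification contains every fundamental conformal boundary state \cite{GRW}.

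Boundary states in LCFT were first studied by Kogan and Wheater \cite{KW}. Ishimoto \cite{I} solved the Virasoro gluing condition in a rank-2 Jordan cell, with an ansatz made of one pair of towers. He found a single Ishibashi state, conjectured that every rank-2 indecomposable representation carries only one, and applied this to $c=-2$. Further solutions lie outside that ansatz \cite{KaW,BF,GR1}. When the triplet algebra is preserved there are $3p-1$ Ishibashi states, out of which $2p$ Cardy states were built in \cite{GR2}. Another $p-1$ states, with annulus coefficients of both signs, were proposed in \cite{GT}. The symmetry preserving theory was extended to non-semisimple modular tensor categories in \cite{FGSS}. For symplectic fermions, which correspond to $p=2$, continuous families with twisted gluing were found in \cite{CQS,CR}. To our knowledge the Virasoro Ishibashi states of the local triplet theory have not been classified for any $p$, and no completeness result for its conformal boundary states is available.

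In this paper we give both, for all $p\geq2$. After recalling the triplet models, we determine every Virasoro Ishibashi state of the bulk space without any ansatz (Result I). This identifies the correct form of Ishimoto's conjecture in these models: what is unique in each block is the logarithmic Ishibashi state. We next construct a three-dimensional family of boundary states and compute all its cylinder amplitudes (Result II). We then solve Cardy's condition against this family and the identity boundary completely (Result III). No cluster condition or other sewing relation is used. Finally, we discuss what the result leaves undetermined.

\section{Preliminaries}

\subsection{Boundary CFT}

A state $|B\rangle$ in the completed bulk space is \emph{glued} by an automorphism $g$ of the chiral algebra if
\begin{equation}\label{glue}
\big((gW)_n-(-1)^{h_W}\overline W_{-n}\big)|B\rangle=0
\end{equation}
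for all quasi-primary fields $W$, where $h_W$ is the weight of $W$. We call $|B\rangle$ a \emph{conformal state} if it satisfies $(L_n-\overline L_{-n})|B\rangle=0$.

Let $\tau\in i\R_{>0}$, $\ttau=-1/\tau$, $q=e^{2\pi i\tau}$ and $\tq=e^{2\pi i\ttau}$. Cardy's condition for two conformal states reads
\begin{equation}\label{cardy}
\langle B|\,\tq^{\frac12(L_0+\overline L_0-\frac c{12})}\,|B'\rangle=\sum_{h\in\R}n_h\,\chi_h(q),\qquad n_h\in\Z_{\ge0}.
\end{equation}
Here $\chi_h$ is the irreducible Virasoro character, and the bra is obtained from the ket through the bulk two-point function, as in \cite{GRW}. Both sides are required to converge for all $\tau\in i\R_{>0}$.

We call a function of the form of the right hand side an \emph{open character}, and we say that $B$ and $B'$ are \emph{compatible} if (\ref{cardy}) holds. Convergence allows only finitely many weights below any bound, so an open character determines its multiplicities $n_h$.

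\subsection{Jordan cells of the triplet models}

Fix $p\ge2$ and $c=1-6(p-1)^2/p$. The Verma module of weight $(u^2-(p-1)^2)/4p$ has character
\[
e_u(q)=q^{u^2/4p}/\eta(q),
\]
and is irreducible unless $u\in\Z$. Every integer $u\geq0$ equals $pr-s$ for a unique pair with $r\ge1$ and $1\le s\le p$. The corresponding irreducible module $\LL_{r,s}$ has weight $h_{r,s}$ and character
\begin{equation}\label{vir}
\chi_{r,s}=e_{pr-s}-e_{pr+s}.
\end{equation}
For $s>p$ this difference is the character of a quotient of a Verma module, so it is still an open character.

Let $\W$ be the triplet algebra, and $(V_r,D_r)$ the $r$-dimensional irreducible representation of $SL(2,\C)$. We use the following published facts.

\medskip\noindent
(F1) \cite{AM,ALM,CNS} The algebra $\W$ is simple and $C_2$-cofinite, with automorphism group $PSL(2,\C)$. It has $2p$ irreducible modules $X_s^\pm$, $1\le s\le p$, all self-contragredient, and $X_1^+=\W$. The group $SL(2,\C)$ acts on them by operators with $D(g)W_nD(g)^{-1}=(gW)_n$, and
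\begin{equation}\label{dec}
X_s^+=\bigoplus_{r\ \rm odd}V_r\otimes\LL_{r,s},\qquad X_s^-=\bigoplus_{r\ \rm even}V_r\otimes\LL_{r,s}.
\end{equation}

\noindent
(F2) \cite{NT,MY,Ari} There are $p+1$ blocks, which we label by $k=0,\dots,p$. Blocks $0$ and $p$ are semisimple and contain $X_p^+$ and $X_p^-$, respectively. For $0<k<p$, block $k$ contains $X^+_{p-k}$ and $X^-_k$. If $X$ is one of these and $Y$ the other, the projective cover $P_X$ has Loewy layers $X$, $Y\oplus Y$, $X$. The nilpotent part $\nu_X$ of $L_0$ on $P_X$ maps the top layer isomorphically onto the bottom layer. With $P=\bigoplus_XP_X$, the algebra $A=\End_\W(P)$ is symmetric. That is, it has a linear form $\rho$ for which $\rho(ab)$ is symmetric and non-degenerate.

\medskip\noindent
(F3) \cite{MY} For $s<p$ there are Virasoro modules $\PP_{r,s}$ with Loewy layers $\LL_{r,s}$, $\LL_{r-1,p-s}\oplus\LL_{r+1,p-s}$, $\LL_{r,s}$, where $\LL_{0,p-s}=0$. As Virasoro modules,
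\begin{equation}\label{Pdec}
P_{X_s^+}\cong\bigoplus_{r\ \rm odd}r\,\PP_{r,s},\qquad P_{X_s^-}\cong\bigoplus_{r\ \rm even}r\,\PP_{r,s}.
\end{equation}
Indeed, by \cite{MY} the module $\PP_{r,s}$ is the fusion product of $\LL_{r,1}$ and $\PP_{1,s}$, the $\LL_{r,1}$ fuse like the $V_r$, and inducing $\PP_{r,s}$ to $\W$ gives $r$ copies of the projective cover. Restricting the induced modules with $r=1,2$ gives (\ref{Pdec}).

\medskip
Note that the characters in block $k$ involve only those $e_m$ with $m\equiv\pm k \pmod{2p}$.

\subsection{The bulk space}

Let $J$ be the radical of $A$, so that $P\supset JP\supset J^2P\supset0$ is the radical series of $P$. Let $\pi_X\in A$ be the projection onto $P_X$, and $\one_k$ the projection onto block $k$. We put
\[
\sigma_X=\nu_X/\rho(\nu_X)\quad(X\neq X_p^\pm),\qquad\sigma_X=\pi_X/\rho(\pi_X)\quad(X=X_p^\pm).
\]
The denominators are non-zero, because each numerator spans an ideal of $A$. The $\sigma_X$ are central, and $J\sigma_X=0$.

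Let $P_h$ be a generalised eigenspace of $L_0$. Taking such an eigenspace is an exact functor, so it is represented by a projective $\W$-module, and hence $P_h$ is a projective $A$-module. Its top is $\bigoplus_XX_h$, so $P_h\cong\bigoplus_X(A\pi_X)^{\dim X_h}$. An $A$-linear endomorphism $f$ of $P_h$ is thus a matrix with entries in $A$. Its pseudo-trace $t(f)$ is $\rho$ applied to the sum of the diagonal entries, and $t$ is cyclic. We need one more fact.

\medskip\noindent
(F4) \cite{Miy,AN} For every symmetric form on $A$, the sum $\sum_ht(q^{L_0-c/24}|_{P_h})$ is a vacuum torus amplitude of $\W$. These amplitudes form an $SL(2,\Z)$-invariant space, and each is a polynomial in $\tau$ whose coefficients are $q$-series.

\medskip
The bulk space of \cite{GR2} is the quotient $P^*\otimes_AP$ of $\bigoplus_XP_X\otimes\overline{P^*_X}$. The form $\rho$ identifies $P_h^*$ with $\Hom_A(P_h,A)$, and $P_h$ is projective, so this space is
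\begin{equation}\label{bulk}
\HH=\bigoplus_{h,\bar h}\Hom_A(P_{\bar h},P_h).
\end{equation}
Its completion is the direct product of the same spaces.

Since $A$ is symmetric, $P_X$ is also the injective hull of $X$, and so is self-contragredient. Let $\dagger$ denote the adjoint for non-degenerate invariant bilinear forms on the $P_X$. On $f\in\HH$, the mode $W_n$ acts as $W_nf$, and $\overline W_n$ acts as $fW_n^\dagger=(-1)^{h_W}fW_{-n}$. The two-point function is
\begin{equation}\label{twopt}
\langle f|f'\rangle=t(f^\dagger f').
\end{equation}
It is invariant because $t$ is cyclic, and non-degenerate because $\rho$ is.

Under Morita equivalence $\HH$ is the regular $A$-bimodule. Any other non-degenerate invariant form therefore differs from (\ref{twopt}) by a central unit $z$ of $A$, which is absorbed by rescaling all boundary states by $z^{-1/2}$. The choice of $\rho$ is thus a normalisation, and we fix it in section \ref{s:char}.

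\section{Conformal Ishibashi states}

As usual, gluing conditions become intertwining conditions. In the description (\ref{bulk}), eq.~(\ref{glue}) reads $(gW)_nB=BW_n$. A conformal state satisfies $L_nB=BL_n$, and the case $n=0$ shows that it preserves each $P_h$. So a conformal state is a linear map $B:P\to P$ which commutes with $A$ and with the Virasoro algebra. In particular, conformal states can be multiplied.

There are two evident kinds of solutions. The first are the projections $\one_k$. For the second, take a sequence $a=(a_r)_{r\ge1}$ with $a_r\in\End V_r$. By (\ref{dec}) it is a Virasoro endomorphism of $X=X_s^\pm$. Define
\begin{equation}\label{Is}
I_s(a):\quad P_X\longrightarrow X\stackrel{a}{\longrightarrow}X\stackrel{\sigma_X}{\longrightarrow}P_X\qquad(X=X_s^\pm),
\end{equation}
and let $I_s(a)$ vanish on the other summands of $P$. This map commutes with the $\pi_X$, and its products with $J$ vanish on both sides, so it is a conformal state.

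We now show that there are no others. In blocks $0$ and $p$ this is Schur's lemma. Let $0<k<p$, and restrict $P$ and $B$ to block $k$. Write $\LL_r$, $\PP_r$ for $\LL_{r,s}$, $\PP_{r,s}$, where $s=p-k$ for odd $r$ and $s=k$ for even $r$. The $\LL_r$ are pairwise non-isomorphic, and by (F1) and (F2)
\begin{equation}\label{layers}
P/JP=\bigoplus_{r\ge1}V_r\otimes\LL_r,\qquad JP/J^2P\cong\bigoplus_{r\ge1}2r\,\LL_r .
\end{equation}
Both are semisimple Virasoro modules. By (F3), the first two Virasoro radical layers of $P\cong\bigoplus_rr\,\PP_r$ contain $\LL_r$ with the same multiplicities, namely $r$ and $(r-1)+(r+1)$. Hence $JP$ and $J^2P$ are also the first and second Virasoro radicals of $P$.

The map $B$ preserves $JP$ and $J^2P$, and acts on $P/JP$ through matrices $b_r\in\End V_r$. Here $b_1$ is a number. After subtracting $b_1\one_k$ we may assume $b_1=0$.

We claim that $b_r=0$ implies $b_{r+1}=0$. Each element of $J$ induces a Virasoro map $P/JP\to JP/J^2P$ that commutes with $B$, and the images of these maps span the target. So if $b_r=0$, then $B$ vanishes on the $\LL_r$-isotypic part of $JP/J^2P$. Suppose that $b_{r+1}\ne0$. Then some component of $B$ between two summands $\PP_{r+1}$ of $P$ is non-zero on the top layer. That layer is irreducible, so the component is surjective, and it is bijective because $\PP_{r+1}$ has finite length. It is therefore non-zero on the copy of $\LL_r$ in the middle layer, which is a contradiction.

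By induction all $b_r$ vanish. Thus $BP\subset JP$ and $BJP\subset J^2P$. The induced map $P_X/JP_X\to JP_X/J^2P_X$ goes from $X$ to $Y\oplus Y$. These have no Virasoro constituent in common, so the map is zero. Hence $BP\subset J^2P$ and $BJP=0$. On each $P_X$, then, $B$ is a Virasoro map from the top layer to the bottom layer, which means that it has the form (\ref{Is}). We have proved the following.

\medskip\noindent
{\bf Result I.} {\it Every conformal state of the $c_{p,1}$ triplet model is uniquely of the form}
\begin{equation}\label{all}
B=\sum_{k=1}^{p-1}\alpha_k\one_k+\sum_{s=1}^pI_s(a^s),\qquad\alpha_k\in\C,\quad a^s_r\in\End V_r .
\end{equation}

The states $I_s(a)$ are built from $L_0$ eigenvectors only, like the state found in \cite{I}. There are $r^2$ of them for each $h_{r,s}$. The state $\one_k$ involves the logarithmic partners. Modulo the ordinary states it is the only such solution in its block, although that block contains infinitely many indecomposable Virasoro modules of rank 2.

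\section{$c_{p,1}$ boundary LCFT}

We first express all cylinder amplitudes through the data in (\ref{all}). We then construct boundary states and show that they exhaust the solutions.

\subsection{Characters and amplitudes}\label{s:char}

By (\ref{twopt}), the left hand side of (\ref{cardy}) is $Z[B^\dagger B']$, where
\[
Z[B]=\sum_ht\big(B\,\tq^{L_0-c/24}|_{P_h}\big).
\]
A tilde on a function will mean that it is evaluated at $\tq$. The matrix of $I_s(a)$ on $P_h$ is $\sigma_X$ times the matrix of $a$ on $X_h$, and $\rho(\sigma_X)=1$. Therefore
\begin{equation}\label{Zbasic}
Z[I_s(a)]=\sum_r(\tr a_r)\,\tilde\chi_{r,s},\qquad
Z[\one_k]=\sum_{X\ {\rm in\ block}\ k}\big(\rho(\pi_X)+2\pi i\ttau\rho(\nu_X)\big)\tilde\chi_X .
\end{equation}

Write $\zeta^x=e^{i\pi x/p}$, and define
\[
\theta_u=\sum_{n\in\Z}e_{u+2pn},\qquad\psi_u=\sum_{n\in\Z}(u+2pn)\,e_{u+2pn}.
\]
For real $u$, the function $\theta_u=\theta_{-u}=\theta_{u+2p}$ is an open character. Poisson summation, and its derivative in $u$, give
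\begin{equation}\label{poisson}
\theta_u=\frac1{\sqrt{2p}}\sum_{m\in\Z}\zeta^{um}\tilde e_m,\qquad
\psi_u=-\frac{\ttau}{\sqrt{2p}}\sum_{m\in\Z}m\,\zeta^{um}\tilde e_m .
\end{equation}

For any $s\geq1$ let $\chi_s^\eps=\sum_rr\chi_{r,s}$, with $r$ odd for $\eps=+$ and even for $\eps=-$. This is an open character, and for $s\le p$ it is the character of $X_s^\eps$. It equals $(s\theta_u+\psi_u)/p$, with $u=p-s$ for $\eps=+$ and $u=-s$ for $\eps=-$. In particular
\begin{equation}\label{thetachar}
\theta_0=\chi_p^+,\qquad\theta_p=\chi_p^-,\qquad\theta_k=\chi^+_{p-k}+\chi^-_k\quad(0<k<p).
\end{equation}
By (\ref{poisson}), and with $y=\zeta^k$, the terms of $\chi_s^\eps(q)$ with $m\equiv\pm k$ are
\begin{equation}\label{Schar}
\frac{(-\eps)^k}{p\sqrt{2p}}\times
\begin{cases}
s(y^s+y^{-s})\,\tilde\theta_k+(y^s-y^{-s})\,\ttau\tilde\psi_k,&0<k<p,\\
s\,y^s\,\tilde\theta_k,&k=0,p.
\end{cases}
\end{equation}

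For $0<k<p$, the coefficient of $\ttau$ in $Z[\one_k]$ is a non-zero combination $\beta\tilde\theta_k+\beta'\tilde\psi_k$. If $\beta\neq0$, then by (\ref{poisson}) the modular transform of $Z[\one_k]$ would contain $\tau^{-1}$ times a non-zero $q$-series, contrary to (F4). So $\beta=0$.

We may rescale $\rho$ in each block. For $0<k<p$ we may also change the values $\rho(\pi_X)$ freely, by adding a linear form on $A/J$. Comparing (\ref{Zbasic}) with (\ref{Schar}) at $s=1$, we can therefore choose $\rho$ so that
\begin{equation}\label{norm}
Z[\one]=\chi_1^+(q),\qquad\one=\sum_{k=0}^p\one_k .
\end{equation}
The state $\one$ is then the identity boundary of \cite{GR2}, whose open spectrum is $\W$.

With $\kappa=(-1)^{p-1}$, regarded as a central element of $SL(2,\C)$, this choice gives
\begin{equation}\label{prod}
I_p(a)I_p(b)=p\sqrt{2p}\;I_p\big(D(\kappa)ab\big),\qquad I_s(a)I_{s'}(b)=0\quad\text{unless }s=s'=p .
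\end{equation}
The $\one_k$ and $\sigma_X$ are self-adjoint, and $\langle\,\cdot\,,\sigma_X\,\cdot\,\rangle$ descends to the invariant form on $X$. Hence $I_s(a)^\dagger=I_s(a^\dagger)$, with $\tr a_r^\dagger=\tr a_r$. The form on $X$ is unique up to scale and $SL(2,\C)$ has no non-trivial one-dimensional representation, so $D(g)^\dagger=D(g^{-1})$.

It is convenient to encode the part of (\ref{all}) in blocks $0$ and $p$ as a linear functional $\Phi_B$ on the polynomial functions on $SL(2,\C)$:
\[
\Phi_B\big(\tr(b\,D_r(\cdot))\big)=\sqrt{2p}\,\tr(b\,a^p_r),\qquad b\in\End V_r .
\]
Thus $a^p=D(g)/\sqrt{2p}$ corresponds to the evaluation $\delta_g$.

We call $B$ \emph{null} if all $\alpha_k=0$, $a^p=0$, and every $a^s_r$ is traceless. By (\ref{Zbasic}), $Z[B]$ determines, and is determined by, the $\alpha_k$ and the traces $\tr a_r^s$. Hence
\begin{equation}\label{null}
B\text{ is null}\quad\Longleftrightarrow\quad Z[B]=0\ \text{ and }\ \Phi_B=0 .
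\end{equation}
By (\ref{prod}), a null state has zero amplitude with every conformal state. Conversely, a state with this property is null, as one sees by pairing it with $\one$ and with the $I_p(b)$.

\subsection{Boundary states and open string spectra}

\subsubsection{States with trivial gluing}

We first recover the states of \cite{GR2} in our normalisation, using the Chebyshev form of the fusion ring \cite{FGST}. Let $[s]_y=y^{s-1}+y^{s-3}+\dots+y^{1-s}$. Put $w_0=w_p=0$, and
\[
w_k=\frac{(-1)^k(\zeta^k-\zeta^{-k})}{p\sqrt{2p}}\big(\sigma_{X^+_{p-k}}+\sigma_{X^-_k}\big)\qquad(0<k<p).
\]
For $s\geq1$, define self-adjoint central elements of $A$ by
\begin{equation}\label{Bs}
\Lambda=\sum_{k=0}^p\zeta^k(\one_k+w_k),\qquad B_s^\eps=[s]_\Lambda\sum_{k=0}^p\eps^k\one_k .
\end{equation}
Note that $B_1^+=\one$.

Since $w_k^2=0$, the part of $B_s^\eps$ in block $k$ is $\eps^k([s]_y\one_k+y\partial_y[s]_y\,w_k)$ at $y=\zeta^k$. Differentiating $(y-y^{-1})[s]_y=y^s-y^{-s}$ gives
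\[
(y+y^{-1})[s]_y+(y-y^{-1})\,y\partial_y[s]_y=s(y^s+y^{-s}).
\]
These two identities show that $Z[B_s^\eps]$ agrees with (\ref{Schar}) block by block. Thus
\begin{equation}\label{ZBs}
Z[B_s^\eps]=\chi_s^\eps(q),\qquad\Phi_{B_s^\eps}=\frac sp\,\delta_{\gamma},\quad\gamma=\gamma_s^\eps=(-\eps)^p(-1)^s .
\end{equation}
The Clebsch--Gordan rule for the polynomials $[s]$ now gives the open characters
\begin{equation}\label{amp1}
Z[B_s^\eps B_{s'}^{\eps'}]=\chi^{\eps\eps'}_{|s-s'|+1}+\chi^{\eps\eps'}_{|s-s'|+3}+\dots+\chi^{\eps\eps'}_{s+s'-1}.
\end{equation}

\subsubsection{States with twisted gluing}

For $g\in SU(2)$ and $u\in\R$ with $\tr g=2\cos\pi u$, we define
\begin{equation}\label{Bgu}
B_{g,u}=\frac1{\sqrt{2p}}\Big(I_p(D(g))+\sum_{s=1}^{p-1}c_s(u)\,I_s(D(g))\Big),\qquad c_s(u)=2\cos\frac{\pi(p-s)u}p .
\end{equation}
This state is glued by $g$, and $B_{g,u}^\dagger=B_{g^{-1},u}$. It is unchanged under $u\to-u$ and $u\to u+2p$.

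Let $d_r=\tr D_r(g)=\sin(r\pi u)/\sin\pi u$, with $d_0=0$. We collect the terms of $\sqrt{2p}\,Z[B_{g,u}]$ using (\ref{vir}). The coefficient of $\tilde e_0$ is $1$. For $m=pr-s$ with $s<p$, the coefficient of $\tilde e_m$ is
\[
c_s(u)\,d_r-c_{p-s}(u)\,d_{r-1}=2\cos(\pi mu/p).
\]
This is the identity $\cos(a-b)\sin ra-\cos b\,\sin(r-1)a=\cos(ra-b)\sin a$, with $a=\pi u$ and $b=\pi su/p$. For $m=p(r-1)>0$ the coefficient is $d_r-d_{r-2}$, which again equals $2\cos(\pi mu/p)$. By (\ref{poisson}) we obtain
\begin{equation}\label{ZBg}
Z[B_{g,u}]=\theta_u(q),\qquad\Phi_{B_{g,u}}=\delta_g .
\end{equation}

On the part of $B_{g,u}$ in block $k$, the state $B_s^\eps$ acts as the number $\eps^k[s]_{\zeta^k}$. It therefore multiplies the term $\tilde e_m$ in (\ref{poisson}) by $\eps^m[s]_{\zeta^m}$, so
\begin{equation}\label{amp2}
Z[B_{g,u}^\dagger B_s^+]=\sum_j\theta_{u+j},\qquad Z[B_{g,u}^\dagger B_s^-]=\sum_j\theta_{u+p+j},
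\end{equation}
where $j=1-s,3-s,\dots,s-1$.

Finally, $\sum_{j=0}^{p-1}c_s(u+2j)=0$ for $0<s<p$. Together with (\ref{prod}) this gives
\begin{equation}\label{amp3}
B_{g,u}^\dagger B_{g',u'}=\sum_{j=0}^{p-1}B_{g'',u''+2j},\qquad Z[B_{g,u}^\dagger B_{g',u'}]=\sum_{j=0}^{p-1}\theta_{u''+2j},
\end{equation}
where $g''=\kappa g^{-1}g'$ and $2\cos\pi u''=\tr g''$. All of (\ref{amp1}), (\ref{amp2}) and (\ref{amp3}) are open characters, which proves the following.

\medskip\noindent
{\bf Result II.} {\it The states $B_s^\pm$, $1\le s\le p$, and the states $B_{g,u}$ with $(g,u)$ in
\[
\mathcal M_p=\{(g,u)\in SU(2)\times[0,p]\ :\ \tr g=2\cos\pi u\}
\]
are compatible with themselves and with one another.}

\medskip
On each interval $k\le u\le k+1$ the value of $u$ is determined by $g$. So $\mathcal M_p$ is a chain of $p$ three-spheres, in which neighbours touch at one point. At integer $u$ we have $g=\pm1$ and $B_{g,u}$ is central. Since $Z$ is injective on the span of the $\one_k$ and $\sigma_X$, eq.~(\ref{thetachar}) identifies these states. The two ends of the chain are $B_p^+$ and $B_p^-$, and the state at the node $u=k$ splits as $B^+_{p-k}+B^-_k$.

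\subsection{The general solution of Cardy's condition}

\subsubsection{First step: periodicity of open spectra}\label{s:per}

Suppose that for all $\tau\in i\R_{>0}$
\begin{equation}\label{dual}
\sum_u\mu(u)\,e_u(q)=\sum_{m\in\Z}C_m\,\tilde e_m .
\end{equation}
We assume that $\mu$ and $C$ are even and complex valued, and that both sums converge absolutely. We also assume that the values $u^2$ on the support of $\mu$ are real, with finitely many below any bound. We show that \emph{the left hand side is a finite linear combination of functions $\theta_u$ with real $u$.}

Consider
\[
F(x,T)=\sqrt{\frac p{2\pi T}}\sum_u\mu(u)\,e^{-(x-u)^2/4T},\qquad
G(x,T)=\sum_mC_m\,e^{-\pi^2m^2T/p^2+i\pi mx/p}.
\]
Both series converge locally uniformly for $x\in\C$ and ${\rm Re}\,T>0$. Both are even in $x$ and solve the heat equation $\partial_T=\partial_x^2$. Eq.~(\ref{dual}) at $\tau=ip/2\pi T$ says that $F(0,T)=G(0,T)$. The heat equation then equates all even $x$-derivatives at $x=0$, so $F=G$.

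Hence $F$ has period $2p$ in $x$. With $\mu'(u)=\mu(u+2p)-\mu(u)$, this means
\[
\sum_u\mu'(u)\,e^{-K(x-u)^2}=0\qquad\text{for all }K>0 .
\]
Choose a real $x$ that is not the midpoint of two points in the support of $\mu'$. The exponents $(x-u)^2$ are then distinct, and only finitely many have real part below any bound. Suppose $\mu'\ne0$, and let $R$ be the least real part. Multiplying by $e^{KR}$ and letting $K\to\infty$, we find a non-zero trigonometric polynomial in $K$ that tends to zero. This is impossible, so $\mu$ has period $2p$.

If $u^2$ and $(u+2p)^2$ are both real, then $u$ is real. The support of $\mu$ is therefore real and finite modulo $2p$, which proves the claim.

\subsubsection{Second step: a single amplitude}\label{s:one}

Let $B$ be a conformal state for which $Z[B]$ is an open character. The coefficient $\alpha_k$ of $B_s^+$ is $\sin(\pi sk/p)/\sin(\pi k/p)$, and this matrix, with $0<s,k<p$, is invertible. We can thus subtract from $B$ a complex combination of the $B_s^+$ so that all $\alpha_k$ vanish.

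By (\ref{Zbasic}) and (\ref{ZBs}), the function $Z$ of the difference satisfies an identity of the form (\ref{dual}). The first step and (\ref{thetachar}) then show that $Z[B]$ is a finite combination of the $\chi_s^\eps$ with $s\le p$ and of functions $\theta_u$ with $u\in(0,p)\setminus\Z$.

These $\theta_u$ are multiplicity free sums of irreducible characters, and they share no constituent with each other or with the $\chi_s^\eps$. Their coefficients are therefore non-negative integers. Reading off the multiplicities of $\chi_{1,s}$ and $\chi_{2,s}$ as well, we find
\begin{equation}\label{Zform}
Z[B]=\sum_{s=1}^p\sum_{\eps=\pm}n_s^\eps\chi_s^\eps+\sum_{i=1}^M\theta_{u_i},\qquad n_s^+,\ 2n_s^-\in\Z_{\ge0},\quad u_i\in(0,p)\setminus\Z .
\end{equation}
At this stage $n_s^-$ could be a half-integer, since all Virasoro multiplicities in $X_s^-$ are even.

The function $Z[B]$ determines the traces $\tr a^p_r$, and hence the values of $\Phi_B$ on polynomials in $\tr g$. Comparing with (\ref{ZBs}) and (\ref{ZBg}), we get for every polynomial $f$
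\begin{equation}\label{push}
\Phi_B\big(f(\tr\,\cdot\,)\big)=\sum_{s,\eps}\frac sp\,n_s^\eps\,f(2\gamma_s^\eps)+\sum_{i=1}^Mf(2\cos\pi u_i).
\end{equation}
In particular, $2p$ times this functional of $f$ is a finite sum of evaluations at real points, repetitions being allowed.

\subsubsection{Third step: points on the three-sphere}\label{s:pts}

Identify $SU(2)$ with the unit sphere in $\R^4$, so that $\tr(g^{-1}x)=2\,g\cdot x$. Polynomial functions on $SL(2,\C)$ are then polynomials in $x\in\R^4$ modulo $|x|^2-1$.

Let $\Phi$ be a linear functional on them, and $U\subset SU(2)$ a non-empty open set. Suppose that for each $\ell\in U$ there are real numbers $\lambda_1,\dots,\lambda_n$ with
\begin{equation}\label{radon}
\Phi\big(f(\ell\cdot x)\big)=\sum_{i=1}^nf(\lambda_i)\qquad\text{for all polynomials }f .
\end{equation}
We show that \emph{$\Phi$ is a sum of $n$ evaluations at points of $SU(2)$.}

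The number $n=\Phi(1)$ does not depend on $\ell$. By rescaling, (\ref{radon}) holds on an open cone in $\R^4$. The power sums of the $\lambda_i$ are polynomials in $\ell$, and hence so are the coefficients of $\prod_i(z-\lambda_i)$.

Choose a point of the cone where the number of distinct roots is maximal. On a small ball around it the distinct roots $\lambda_j(\ell)$ have constant multiplicities $m_j$. They are real analytic there, since $\lambda_j$ is a simple root of the $(m_j-1)$-th derivative of the polynomial.

Let $\Delta$ be the Laplacian in $\ell$. Since $|x|^2=1$, we have $\Delta\Phi(f(\ell\cdot x))=\Phi(f''(\ell\cdot x))$. Inserting (\ref{radon}) on both sides gives
\[
\sum_jm_j\Big(\big(|\nabla\lambda_j|^2-1\big)f''(\lambda_j)+(\Delta\lambda_j)\,f'(\lambda_j)\Big)=0 .
\]
The values of $f'$ and $f''$ at distinct points can be prescribed freely. So $|\nabla\lambda_j|^2=1$ and $\Delta\lambda_j=0$. Bochner's identity now gives
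\[
0=\tfrac12\Delta|\nabla\lambda_j|^2=\sum_{a,b}(\partial_a\partial_b\lambda_j)^2+\nabla\lambda_j\cdot\nabla\Delta\lambda_j=\sum_{a,b}(\partial_a\partial_b\lambda_j)^2 .
\]
As $\lambda_j$ is real, its Hessian vanishes. It is also homogeneous of degree one, so $\lambda_j=\ell\cdot g_j$ for a real unit vector $g_j$.

Thus $\Phi$ and $\sum_jm_j\delta_{g_j}$ agree on all powers of $\ell\cdot x$ with $\ell$ in a ball. These powers span the polynomials, which proves the claim.

\subsubsection{Last step: integrality}

Let $B$ be a conformal state compatible with $\one$. Assume that for every $\ell$ in a non-empty open set $U\subset SU(2)$, it is also compatible with at least one state $B_{\ell,v}$. The first assumption gives (\ref{Zform}) and (\ref{push}).

By (\ref{prod}), the functional of $B_{\ell,v}^\dagger B$ is $f\mapsto p\,\Phi_B(f(\kappa\ell^{-1}\,\cdot\,))$. Applying section \ref{s:one} to this product shows that $2p^2\Phi_B$ satisfies (\ref{radon}). By section \ref{s:pts}, $\Phi_B$ is a finite positive combination of evaluations at points of $SU(2)$.

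Put $B'=B-\sum n_s^\eps B_s^\eps$. Then $Z[B']=\sum_i\theta_{u_i}$ has no term in $\ttau$, so all $\alpha_k$ of $B'$ vanish. The only elements of $SU(2)$ with trace $\pm2$ are $\pm1$, and the $u_i$ are not integers. So (\ref{push}) gives
\begin{equation}\label{match}
\Phi_{B'}=\sum_{g\in S}\omega_g\delta_g,\qquad\sum_{g\in S,\ \tr g=z}\omega_g=\#\{i:2\cos\pi u_i=z\}\quad\text{for all }z,
\end{equation}
where $S\subset SU(2)\setminus\{\pm1\}$ is finite and $\omega_g>0$.

Choose $\ell\in U$ so that the numbers $\tr(\ell^{-1}g)$, for $g\in S\cup\{\pm1\}$, are distinct and different from $\pm2$. Only blocks $0$ and $p$ contribute to $B_{\ell,v}^\dagger B'$. Hence (\ref{amp2}) and (\ref{amp3}) give
\begin{equation}\label{generic}
Z[B_{\ell,v}^\dagger B]=\sum_{j\in\Z/2p\Z}N_j\,\theta_{v+j}+\sum_{g\in S}\omega_g\sum_{j=0}^{p-1}\theta_{u_g+2j},
\end{equation}
where $2\cos\pi u_g=\kappa\tr(\ell^{-1}g)$. Here $N_j$ is the sum of those $n_s^\eps$ for which $\theta_{v+j}$ occurs in (\ref{amp2}).

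All subscripts in (\ref{generic}) are non-integers, and no two are related by $u\to\pm u+2p\Z$. To see this, note that the value of $\cos\pi u$ separates the terms belonging to different $g\in S$ from each other and from the first sum. Within the first sum a coincidence would need $2v\in\Z$, that is $\tr\ell\in\{0,\pm2\}$, which our choice excludes. For a fixed $g$ it would need $u_g\in\Z$.

The coefficients $N_j$ and $\omega_g$ are therefore Virasoro multiplicities, and so are integers. Since the $n_s^+$ are integers, we have for $1\le s\le p$
\[
N_{p+s-1}\equiv n_s^-+n_{s+2}^-+\cdots\pmod{\Z}.
\]
Descending induction on $s$ shows that every $n_s^-$ is an integer.

By (\ref{match}) we can list the elements of $S$, each $\omega_g$ times, as $g_1,\dots,g_M$ with $\tr g_i=2\cos\pi u_i$. Then $B'-\sum_iB_{g_i,u_i}$ has $Z=0$ and $\Phi=0$, so it is null by (\ref{null}). Combining this with Result II, we arrive at the classification.

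\medskip\noindent
{\bf Result III.} {\it Let $B$ be a conformal state of the $c_{p,1}$ triplet model. Suppose that it is compatible with the identity boundary, and with some $B_{\ell,v}$ for each $\ell$ in a non-empty open subset of $SU(2)$. Then
\begin{equation}\label{final}
B=\sum_{s=1}^p\sum_{\eps=\pm}n_s^\eps B_s^\eps+\sum_{i=1}^MB_{g_i,u_i}+(\text{null state}),
\end{equation}
with $n_s^\eps\in\Z_{\ge0}$, $(g_i,u_i)\in\mathcal M_p$ and $g_i\ne\pm1$. Conversely, any two states of this form are compatible. They thus form the unique maximal compatible set that contains the identity boundary and an open piece of $\mathcal M_p$.}

\medskip
The numbers $n_s^\eps$ and the multisets $\{u_i\}$ and $\{g_i\}$ are determined by $Z[B]$ and $\Phi_B$. Modulo null states, the elementary solutions are therefore the $2p$ states $B_s^\pm$ and the $B_{g,u}$ with $u\notin\Z$.

\subsection{Conclusions \& Remarks on the solutions}

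First, the null term in (\ref{final}) cannot be removed by any condition on the amplitudes (\ref{cardy}). It is absent, however, if $B$ is glued by some $g\in SU(2)$ with $\tr g\ne0$. To see this, note that (\ref{glue}) on the top layer gives $\alpha_k((gW)_n-W_n)=0$. As $\W$ is simple, this forces $\alpha_k=0$ unless $g=\pm1$. Schur's lemma then makes $a^s$ a multiple of $D(g)$ on each $X_s^\pm$. So $\Phi_B$ is supported on $\pm g$, and every term of (\ref{final}) is glued by $g$. A glued null state is zero, because $\tr D_1(g)$ and $\tr D_2(g)$ are non-zero.

Secondly, the boundary states use up all the Ishibashi states. Consider a linear relation among finitely many of the coefficients in (\ref{all}), and suppose that it holds for all $B_{g,u}$ and $B_s^+$. On $\mathcal M_p$ it reads $f_p(g)+\sum_{s<p}c_s(u)f_s(g)=0$, where each $f_s$ is a combination of matrix elements. For $g\neq\pm1$ there are $p$ distinct values of $\cos(\pi u/p)$, and $c_s$ is a polynomial of degree $p-s$ in this variable. So all $f_s$ vanish. The remaining relation among the $\alpha_k$ is trivial, by the invertible matrix of section \ref{s:one}.

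Thirdly, the family explains the difference between $3p-1$ and $2p$ in the symmetry preserving theory. Let $g(u)={\rm diag}(e^{i\pi u},e^{-i\pi u})$. The derivative of $D(g(u))+D(g(u)^{-1})$ vanishes at integer $u$. Hence
\[
\tfrac12\,\partial_u\big(B_{g(u),u}+B_{g(u)^{-1},u}\big)\big|_{u=k}\qquad(0<k<p)
\]
has trivial gluing. By (\ref{ZBg}), its amplitude with $\one$ is $i\pi\tau\psi_k(q)/p$. Up to normalisation, these are the pseudo-characters of the $p-1$ additional states of \cite{GT}. Those states thus arise as derivatives of the family at the nodes of $\mathcal M_p$.

Lastly, for $c=-2$ the chain consists of two spheres meeting at $g=-1$, with
\[
B_{g,u}=\tfrac12\Big(I_2(D(g))\pm\sqrt{2+\tr g}\;I_1(D(g))\Big).
\]
These are the triplet counterparts of the twisted symplectic fermion states of \cite{CQS,CR}. The two Jordan cell states of \cite{I} correspond to $\sigma_{X_1^\pm}$. Their mutual amplitudes vanish, as was observed there. They are not null, since they pair with the logarithmic state $\one_1$.

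\section{Summary and Discussions}

We have determined all Virasoro Ishibashi states of the local $c_{p,1}$ triplet models. Each block with Jordan cells has infinitely many ordinary ones and a single logarithmic one. We then constructed the boundary states (\ref{Bgu}) and proved that, with the $2p$ states of \cite{GR2} and the null states, they generate a maximal solution of Cardy's condition. The proof used the facts (F1)--(F4), the bulk space of \cite{GR2}, and cylinder amplitudes.

As in the level one $SU(2)$ model \cite{GRW}, completeness is relative to a given family. We have not classified compatible sets that omit the identity boundary or contain no open piece of $\mathcal M_p$. Nor have we verified the remaining sewing constraints, which would be needed to fix the null part of a general boundary state.

The reality of the open string weights is used in the classification, in particular in section \ref{s:pts}. Formulae (\ref{Bgu})--(\ref{amp3}) remain valid for $g\in SL(2,\C)$ and complex $u$, but we make no completeness claim for complex weights.

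The equation $\tr g=2\cos\pi u$ expresses $\tr g$ as a Chebyshev polynomial of degree $p$ in $2\cos(\pi u/p)$. A relation of this form holds in the centre of quantum $sl(2)$ at a root of unity \cite{DCK}. This fits the correspondence between twisted triplet modules and quantum groups with a large centre proposed in \cite{FL}. It would be interesting to use those modules to construct the boundary operator products for the states $B_{g,u}$.

\end{document}
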